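\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{A sharp bound for small product sets in torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ and $B$ be finite non-empty subsets of a torsion-free group,
where $A$ lies in no left coset of a cyclic subgroup. We prove that
$|AB|=|A|+|B|+k$ implies $|B|\le\binom{k+3}{2}$. The bound is attained
for every $k$. This determines the threshold in a theorem of
B\"or\"oczky, P\'alfy and Serra, whose estimates were of order $k^6$ in
general, and of order $k^3$ in unique product groups.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite non-empty subsets of a torsion-free group $G$.
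We ask how small the product set $AB=\{ab:\,a\in A,\ b\in B\}$ can be if
$A$ is {\it non-cyclic}, by which we mean that no left coset of a cyclic
subgroup contains $A$.

If $G$ is abelian, then a non-cyclic set is at least two-dimensional, and
good estimates follow from the work of Freiman \cite{Fre73}, Ruzsa
\cite{Ruz94}, and Gardner and Gronchi \cite{GaG01}. For an arbitrary
torsion-free group, the starting point is the inequality
\begin{equation}
\label{kemp}
|AB|\ge |A|+|B|-1
\end{equation}
of Kemperman \cite{Kem56}, which needs no assumption on $A$. For
non-cyclic $A$, Brailovsky and Freiman \cite{BrF90} showed that
$|AB|\ge|A|+|B|$ if $|B|\ge2$, and Hamidoune, Llad\'o and Serra
\cite{HLS98} showed that $|AB|\ge|A|+|B|+1$ if $|B|\ge4$.

B\"or\"oczky, P\'alfy and Serra \cite{BPS12} proved that this pattern
continues. For each $k$ there is a least number $c(k)$, independent of
$G$, such that $|AB|>|A|+|B|+k$ whenever $A$ is non-cyclic and $|B|>c(k)$.
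They obtained
$$
c(k)\le 32(k+3)^6,
$$
reduced the bound to $4(2k+3)^3$ in unique product groups, and showed by
examples that $c(k)$ grows at least quadratically. (A unique product group
is one in which every product $XY$ of finite non-empty sets has an element
with only one representation.) Inserting the isoperimetric estimate of
Giannoudovardi \cite{Gia11} into their argument lowers the exponents $6$
and $3$ to $4$ and $2$. For $k=1$, Abdollahi and Jafari \cite{AbJ18} proved
that $|B|\ge7$ suffices when $1\in A$ and $\langle A\rangle$ is
non-abelian, provided that $|A|=3$ or $G$ is a unique product group.

We show that $c(k)=\binom{k+3}{2}$ for every $k$.

\begin{theorem}
\label{main}
Let $A$ and $B$ be finite non-empty subsets of a torsion-free group, and
let $A$ be non-cyclic. If $|AB|=|A|+|B|+k$, then
$$
|B|\le\binom{k+3}{2}.
$$
\end{theorem}
{\bf Remark } Equivalently,
$|AB|\ge|A|+|B|+\sqrt{2|B|+\frac14}-\frac52$.\\

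To see that the bound is attained, let $A=\{1,x,y\}$, either in
$\Z^2=\langle x,y\mid xy=yx\rangle$ or in the Klein bottle group
$\langle x,y\mid x^2=y^2\rangle$. In both groups the positive words of
length $i$ take exactly $i+1$ values. Thus $B=A^{k+1}$ satisfies
$$
|B|=\binom{k+3}{2}\quad\mbox{and}\quad
|AB|=\binom{k+4}{2}=|A|+|B|+k.
$$

Freiman conjectured that his $(3k-4)$-theorem extends to torsion-free
groups (see \cite{BPS12}, and Mohan and Neetu \cite{MoN26} for recent
work). The conjecture concerns the sets with $|A^2|=2|A|+k$ and
$k\le|A|-4$. We do not settle it, but we extend the range of $k$ treated
in \cite{BPS12} from order $|A|^{1/6}$ to about $\sqrt{2|A|}$.

\begin{cor}
\label{square}
Let $A$ be a finite subset of a torsion-free group with $|A^2|=2|A|+k$,
where $k\ge0$ and $|A|>\binom{k+3}{2}$. Then
$A\subset\{a,ar,\ldots,ar^{|A|+k}\}$ for some $a$ and $r$ with
$a^{-1}ra=r^{\pm1}$.
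\end{cor}

The binomial coefficient has a simple origin. If $A=\{1,u,v\}$, then $AB$
splits into $k+3$ progressions of the form $\{x,ux,\ldots,u^\ell x\}$, and
each $b\in B$ joins the progression through $b$ to the one through $vb$.
When the resulting graph has no multiple edges, we get
$|B|\le\binom{k+3}{2}$. Most of our work goes into dealing with multiple
edges and with larger sets $A$. Section~\ref{sec:frag} prepares the tools,
Section~\ref{sec:sidon} treats Sidon sets, and Section~\ref{sec:proof}
reduces the theorem to that case. Like \cite{BPS12}, we rely on the
isoperimetric method of Hamidoune \cite{Ham96}, and on counting cosets of
cyclic subgroups. The reduction also uses the transform of Kemperman
\cite{Kem56}.

\section{Boundaries and fragments}
\label{sec:frag}

Let $A$ be a finite subset of a group $G$ with $1\in A$. For a finite set
$X\subset G$, we put
$$
\partial X=|AX|-|X|\quad\mbox{and}\quad
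\rho(X)=\min\{\partial F:\,X\subset F\subset G,\ F\mbox{ finite}\}.
$$
The function $\partial$ is submodular, that is,
$$
\partial(X\cup X')+\partial(X\cap X')\le\partial X+\partial X'.
$$
Applying this to optimal supersets shows that $\rho$ is submodular as well.
Both functions are invariant under right translations, and $\rho$ is
monotone.

The first lemma is essentially in Giannoudovardi \cite{Gia11}, and its
proof is the averaging argument of Coulhon and Saloff-Coste \cite{CSC93}.
We use the theorem of Justin \cite{Jus71} and of Wilkie and van den Dries
\cite{WvD84}: in a finitely generated group that is not virtually cyclic,
every ball of radius $r$ has at least $\binom{r+2}{2}$ elements. Here finite
groups count as virtually cyclic.

\begin{lem}
\label{finite}
If $\langle A\rangle$ is not virtually cyclic, then
$|X|\le16(\partial X)^2$ for every finite $X\subset G$.
\end{lem}
{\it Proof: } Let $X\neq\emptyset$ and $d=\partial X$. We have $d\ge1$
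because $\langle A\rangle$ is infinite. Put $r=\lfloor|X|/(2d)\rfloor$. If
$g$ is a product of $r$ elements of $A\cup A^{-1}$, then
$|gX\setminus X|\le rd\le|X|/2$. Since $\sum_g|X\cap gX|=|X|^2$, there are
at most $2|X|$ such elements $g$. Therefore
$|X|^2/(8d^2)\le\binom{r+2}{2}\le2|X|$. \ Q.E.D.\\

In the rest of this section, $G$ is torsion-free, $A$ is non-cyclic, and
$n=|A|\ge3$. A torsion-free virtually cyclic group is cyclic, so
Lemma~\ref{finite} applies. Let
$$
\kappa_r=\min\{\partial X:\,r\le|X|<\infty\}.
$$
A set attaining this minimum is an {\it $r$-fragment}. By (\ref{kemp}), we
have $\kappa_1=\rho(\{1\})=n-1$.

\begin{lem}
\label{line}
Let $X\neq\emptyset$ be a finite subset of a right coset of a cyclic
subgroup. Then $\rho(X)\ge|X|+n-2$. If $|X|\ge2$, then also
$\rho(X)\ge|X|+\kappa_2-2$.
\end{lem}
{\it Proof: } We may assume that $X\subset\langle g\rangle$ with $g\ne1$.
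Let $x$ be the element of $X$ with the largest exponent. By induction, it is
enough to show that $\rho(X)>\rho(X\setminus\{x\})$. Put
$Q_L=\{1,g,\ldots,g^L\}$. For large $L$, a right translation takes $X$
into $Q_L$ and $x$ to $g^L$, so submodularity gives
$$
\rho(Q_L)-\rho(Q_{L-1})\le\rho(X)-\rho(X\setminus\{x\}).
$$
The right side is positive, because $\rho(Q_L)$ is unbounded by
Lemma~\ref{finite}. \ Q.E.D.\\

We call $A$ a {\it Sidon set} if $|A\cap Ag|\le1$ for all $g\neq1$. This is
equivalent to $|A\cap gA|\le1$ for all $g\ne1$.

\begin{lem}
\label{kappa}
{\rm(i)} If $n\ge4$ and $|A\cap Ag|\le2$ for all $g\ne1$, then
$\kappa_2\ge2n-4$.

{\rm(ii)} If $A$ is a Sidon set, then $\kappa_r\ge2n-5+r$ for
$2\le r\le\min\{4,n-1\}$.
\end{lem}
{\it Proof: } By Lemma~\ref{finite}, there is an $r$-fragment $F$ of
maximal cardinality $j$. For $g\ne1$ we have $|F\cap Fg|\le r-1$, since
otherwise submodularity makes $F\cup Fg$ a larger $r$-fragment. It follows
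that any $r$ of the sets $aF$, $a\in A$, have at most one common element.
Indeed, two common elements $x\ne x'$ would give $r$ elements $a^{-1}x'$ of
$F\cap Fx^{-1}x'$. We first take $r=2$, and obtain
\begin{equation}
\label{bonf}
\kappa_2\ge(n-1)j-\binom n2.
\end{equation}

(i) Lemma~\ref{line} applied to pairs gives $\kappa_2\ge n$, which settles
$n=4$. Let $n\ge5$. If $j=2$, then $|AF|\ge2n-2$. If $3\le j\le n-2$, then
$|AF|\ge3n-6\ge j+2n-4$. If $j\ge n-1$, then (\ref{bonf}) gives
$\kappa_2\ge\binom{n-1}{2}\ge2n-4$.

(ii) The Sidon property gives $\kappa_2\ge(n-1)j-\binom j2$. The right side
is $2n-3$ for $j=2$, and at least $3n-6$ for $3\le j\le n$. For $j\ge n$,
we get $\kappa_2\ge\binom n2\ge3n-6$ from (\ref{bonf}). Hence
$\kappa_2\ge2n-3$. If $n\ge4$, then equality forces $j=2$, and so
$\kappa_3\ge2n-2$.

Suppose finally that $n\ge5$ and $\kappa_4=2n-2$. We now take $r=3$, so
that $\partial F=2n-2$ and $j\ge4$. Consider five of the sets $aF$. Any
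three of them share at most one element, hence $5j\le2|AF|+\binom53$, and
$j\le(4n+6)/3\le2n-1$. On the other hand, the $j$ sets $Ax$, $x\in F$,
pairwise share at most one element, so the Cauchy--Schwarz inequality gives
$(nj)^2\le|AF|\,(nj+j(j-1))$. In other words,
$$
(j+2n-2)(j+n-1)-n^2j\ge0.
$$
The left side is convex in $j$. Its values at $j=4$ and $j=2n-1$ are
$-2(n^2-4n-3)$ and $-(n-1)(2n^2-11n+6)$. Both are negative, a
contradiction. \ Q.E.D.\\

Next we pass from one coset to two. Let $u\in A\setminus\{1\}$ and
$v\in A\setminus\langle u\rangle$, and write
$P_\ell=\{u^i:\,0\le i<\ell\}$. A {\it ladder} of length $\ell\ge0$ is a
set
$$
P_\ell\cup v^{-1}K\quad\mbox{with}\quad K\subset P_{\ell+1}.
$$
The following lemma turns an estimate for long ladders into an estimate for
all ladders. We write $t_+=\max\{t,0\}$, and we put $\varepsilon=1$ if
$n=4$, and $\varepsilon=0$ otherwise.

\begin{lem}
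\label{ladder}
Let $A$ be a Sidon set, and let $q\ge2$ be an integer. Suppose that every
ladder $Z$ of sufficiently large length $L$ satisfies
$$
\rho(Z)\ge|Z|-L+q+2n-6+\varepsilon.
$$
Then every ladder $X$ of length $\ell$ with $|X|\ge2$ satisfies
$$
\rho(X)\ge|X|+2n-5-(\ell+1-q)_+.
$$
\end{lem}
{\it Proof: } The function $\psi(X)=\rho(X)-|X|$ is submodular. Let
$X=P_\ell\cup v^{-1}K$ be a counterexample with $\ell$ minimal, so
$$
\psi(X)\le2n-6-(\ell+1-q)_+.
$$
Lemma~\ref{kappa} gives $|X|\ge\min\{5,n\}$, and in particular $\ell\ge1$.
Put $Z_j=X\cup Xu\cup\cdots\cup Xu^j$, and $X_j=X\cap Z_{j-1}u^{-j}$ for
$j\ge1$. These are ladders of lengths $\ell+j$ and $\ell-1$, respectively,
and
\begin{equation}
\label{slide}
\psi(Z_j)\le\psi(Z_{j-1})+\psi(X)-\psi(X_j).
\end{equation}
The set $X_j$ is non-empty: it contains $1$ if $\ell\ge2$, and it contains
$v^{-1}$ if $\ell=1$, because then $K=\{1,u\}$.

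If $|X_j|\ge2$, then $\psi(X_j)>\psi(X)$ by the minimality of $\ell$. If
$|X_j|=1$ and $n=3$, then $\psi(X_j)=1>\psi(X)$. If $|X_j|=1$ and $n\ge4$,
then $|X|\ge4$ forces $\ell=2$, $K=\{1,u^2\}$ and $j=1$. In this case
$|X|=4$, hence $n=4$ and $\psi(X_1)=2\ge\psi(X)$.

Summing (\ref{slide}), we conclude that
$$
\psi(Z_j)\le\psi(X)-j+\varepsilon\le-(\ell+j)+q+2n-7+\varepsilon
$$
for all $j$, contrary to the hypothesis. \ Q.E.D.

\section{Products with a Sidon set}
\label{sec:sidon}

This section contains the main case of Theorem~\ref{main}. We use two
classical facts. A torsion-free group with a finite index subgroup $\Z^2$
is either $\Z^2$ or the Klein bottle group. A connected graph in which the
neighbours of every vertex induce a pentagon is the icosahedron (see
\cite[Section 1.1]{BCN89}).

\begin{prop}
\label{sidon}
Let $A$ be a non-cyclic Sidon set of cardinality $n$ that contains $1$ and
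generates the torsion-free group $G$. If $n\ge4$, assume in addition that
there is no non-zero homomorphism $G\to\R$. Then every finite $B\subset G$
with $|B|\ge2$ and $\partial B=d$ satisfies
$$
2|B|\le d(d-2n+5).
$$
\end{prop}
{\it Proof: } Suppose that $B$ violates the inequality. We have $d\ge2n-3$
by Lemma~\ref{kappa}. Choose $u\in A\setminus\{1\}$, and let
$H=\langle u\rangle$. Our assumptions are preserved if $A$ is replaced by
$a^{-1}A$ with $a\in A$. Thus whatever we prove for $(A,u)$ also holds for
$(a^{-1}A,a^{-1}a')$, where $a,a'\in A$ are distinct.

The graph on $AB$ with the edges $\{b,ub\}$, $b\in B$, is a disjoint union
of $d$ paths, which we call {\it segments}. A segment has the form
$R=P_{\ell+1}x$, where $\ell=\ell_R\ge0$ and $R\cap B=P_\ell x$. Given
$v\in A\setminus H$, we put
$$
X_R=B\cap(R\cup v^{-1}R).
$$
Then $X_Rx^{-1}$ is a ladder of length $\ell_R$. For $b\in B$, the elements
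$b$ and $vb$ lie in different segments, and hence
\begin{equation}
\label{double}
\sum_R|X_R|=2|B|.
\end{equation}

\noindent{\bf Step 1. Tight sets of cosets. }
The group $G$ acts transitively on the infinite set $\Omega$ of left cosets
of $H$. We write $o$ for $H$ as a point of $\Omega$. For finite
$Y\subset\Omega$, the function $\partial Y=|AY|-|Y|$ is submodular, and it
is positive if $Y\ne\emptyset$. We call $Y$ {\it tight} if $\partial Y=1$.
The union of two intersecting tight sets is tight.

For finite $F\subset G$ and $i\ge1$, let
$F_{(i)}=\{y\in\Omega:\,|F\cap y|\ge i\}$. Then $|F|=\sum_i|F_{(i)}|$ and
$AF_{(i)}\subset(AF)_{(i)}$, so $\partial F\ge\sum_i\partial F_{(i)}$.

Suppose that, for some $v\in A\setminus H$, no tight set contains both $o$
and $v^{-1}o$. Then
$\partial F_{(i)}\ge|F_{(i)}\cap\{o,v^{-1}o\}|$, and therefore
$\partial F\ge|F\cap(H\cup v^{-1}H)|$. Thus $\rho(Z)\ge|Z|$ for every
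ladder $Z$, and Lemma~\ref{ladder} applies with arbitrarily large $q$. It
gives $|X_R|\le d-2n+5$ if $|X_R|\ge2$, and this bound is trivial otherwise.
By (\ref{double}), we have a contradiction. Taking a union over $v$, we
conclude that some tight set contains $A^{-1}o$.\\

\noindent{\bf Step 2. A normal subgroup. }
We claim that some $N=\langle u^M\rangle$ with $M\ge1$ is normal in $G$,
and that $G/N$ is not virtually cyclic.

First, no non-zero homomorphism $\phi:G\to\R$ vanishes at $u$. Otherwise
$A=\{1,u,v\}$, and we may assume that $\phi(v)=1$. Let $\beta_i$ and
$\sigma_i$ count the elements of $B$ and of $AB$ in $\phi^{-1}(i)$. We have
$\sigma_i\ge\beta_i$, with strict inequality if $\beta_i>0$. Moreover
$\beta_i\le\sigma_{i+1}$, and hence
$\beta_i\le\sum_{j>i}(\sigma_j-\beta_j)$. For the indices $i$ with
$\beta_i>0$, these sums are distinct and smaller than $d$. This gives
$|B|\le\binom d2$, contrary to the choice of $B$.

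Next let $Y\supset A^{-1}o$ be tight, and write $AY=Y\cup\{p\}$. Since
$uY\subset Y\cup\{p\}$, an $H$-orbit that meets $AY$ and avoids $p$ is
finite. Let $v\in A\setminus H$, so that $vo,v^{-1}o\in AY$. If one of these
two points has a finite $H$-orbit, then $H\cap vHv^{-1}\ne\{1\}$. Otherwise
both are in the orbit of $p$, say $vo=u^ev^{-1}o$. Then $(u^{-e}v)^2$ is a
non-trivial element of $H$. It commutes with $u$ and $u^{-e}v$, hence with
$v$, and again $H\cap vHv^{-1}\ne\{1\}$.

As $A$ generates $G$, every $g\in G$ satisfies a relation $gu^rg^{-1}=u^s$
with $rs\ne0$. The map $g\mapsto\log|s/r|$ is a well defined homomorphism
that vanishes at $u$, so it is zero. Thus each element of $A$ normalizes a
non-trivial subgroup of $H$, and we let $N$ be the intersection of these
subgroups.

If the infinite group $G/N$ is virtually cyclic, then $G$ has a finite
index subgroup $\Z^2$. The case $G=\Z^2$ is impossible, since some non-zero
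homomorphism would vanish at $u$. Hence
$G=\langle x,y\mid x^{-1}yx=y^{-1}\rangle$. This group maps onto $\Z$, so
$n=3$. Two elements of $A$ lie in the same coset of the index two subgroup
$\langle x^2,y\rangle$. Changing the pair $(A,u)$, we may assume that
$A=\{1,u,v\}$, where $u=x^{2i}y^j$ and $vuv^{-1}=x^{2i}y^{-j}$. Now
$H\cap vHv^{-1}\neq\{1\}$ forces $ij=0$. If $j=0$, then $G$ is abelian, and
if $i=0$, then a non-zero homomorphism vanishes at $u$. Both are impossible,
and the claim follows.\\

\noindent{\bf Step 3. The largest tight set. }
We use bars for images in $\bar G=G/N$. Subsets of $\Omega$ correspond to
right $\bar H$-invariant subsets of $\bar G$, and this correspondence
multiplies $\partial$ by $M=|\bar H|$.

Consider the finite sets $E$ with $\bar H\subset E\subset\bar G$ for which
$|\bar AE|-|E|$ is minimal. They are closed under unions by submodularity,
and have bounded size by Lemma~\ref{finite}. So one of them, which we now
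call $E$, contains all the others. It is right $\bar H$-invariant, and thus
corresponds to a set $Y\subset\Omega$. By Step 1, the minimum equals $M$,
the set $Y$ is the largest tight set containing $o$, and
$A^{-1}o\subset Y$. We write $AY=Y\cup\{p\}$.

Suppose that $Y$ contains an entire orbit $Hgo$. Then
$\bar H\subset E\bar g^{-1}$, and hence $E\bar g^{-1}=E$. Right
multiplication by $\bar g$ therefore preserves $\bar AE\setminus E$, which
is a single left coset of $\bar H$, and so $g\in H$. Thus $\{o\}$ is the only
$H$-orbit contained in $Y$. Since $uY\subset Y\cup\{p\}$, it follows that
\begin{equation}
\label{shape}
Y=\{o,y_0,\ldots,y_{l-1}\}\quad\mbox{and}\quad p=y_l,
\end{equation}
where $l\ge1$, and the points $y_i=u^iy_0$, $i\in\Z$, form an orbit of some
finite size $h\ge l+1$.

Let $W\subset G$ be the union of the cosets in $Y$. We claim that
\begin{equation}
\label{split}
\partial F\ge\partial(F\cap W)+|AF\cap y|
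\quad\mbox{for finite $F\subset G$ and $y\in\Omega\setminus AY$.}
\end{equation}
Indeed,
$$
\partial F-\partial(F\cap W)\ge|AF\setminus AW|-|F\setminus W|
=\sum_{i\ge1}\left(|(AF)_{(i)}\setminus AY|-|F_{(i)}\setminus Y|\right).
$$
If $F_{(i)}\not\subset Y$, then the $i$-th term is at least
$\partial(F_{(i)}\cup Y)-1$, which is positive by the maximality of $Y$.
If $F_{(i)}\subset Y$, then the term is non-negative, and it is positive when
$y\in(AF)_{(i)}$. This proves (\ref{split}).\\

\noindent{\bf Step 4. The size of the orbit. }
We show that
\begin{equation}
\label{orbit}
h\ge l+2\quad\mbox{and}\quad h-l\ge2n-5+\varepsilon.
\end{equation}
If $A=\{1,u,v\}$ and $h=l+1$, then $A(AY)=AY\cup\{vp\}$, so $AY$ is tight.
This contradicts the maximality of $Y$, and settles the case $n=3$. For
$n\ge4$, it is enough to prove the second inequality.

Suppose that $a,a'\in A$ and $a'=u^ja$ with $j\ge2$. Put $w=a^{-1}ua$, and
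consider the pair $(A^*,u^*)=(a^{-1}A,w^j)$, with its own $o^*$ and $Y^*$.
As $w\in A^*(A^*)^{-1}$, the point $wo^*$ lies in $A^*Y^*$. It is different
from $o^*$ and fixed by $u^*$, contradicting (\ref{shape}) for this pair. If
$a'=ua$, then $a=1$ by the Sidon property. Hence $A\cap H=\{1,u\}$, and the
$n-2$ points $a^{-1}o$ with $a\in A\setminus H$ are distinct. Write them as
$y_i$, $i\in I$, where $I\subset\{0,\ldots,l-1\}$. Then
$m=\max\{\max I,\ l-1-\min I\}$ satisfies
$$
m\ge n-3\quad\mbox{and}\quad 2m\ge l+n-4.
$$

Join $go$ to $gy_i$ for all $g\in G$ and $i\in\Z$. This relation is
symmetric, because both $vo$ and $v^{-1}o$ are among the $y_i$ if
$v\in A\setminus H$. We obtain an infinite $h$-regular graph on $\Omega$,
which is connected since $A$ generates $G$. The group is transitive on the
edges, so any two adjacent vertices have the same number $\nu$ of common
neighbours. Moving along an edge removes $h-1-\nu$ vertices from the closed
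neighbourhood. Vertices at distance three have disjoint closed
neighbourhoods, and therefore
\begin{equation}
\label{three}
h+1\le3(h-1-\nu).
\end{equation}

The vertex $o$ is adjacent to all other points of $AY$. Thus, for $a\in A$,
the vertex $a^{-1}o$ is adjacent to all other points of $Y$. Applying powers
of $u$, we see that $y_0$ is adjacent to $y_{\pm1},\ldots,y_{\pm m}$, so
$\nu\ge\min\{2m,h-1\}$. Now (\ref{three}) gives $h\ge3m+2$, and hence
$$
h-l\ge m+n-2\ge2n-5.
$$
If $n=4$ and equality holds throughout, then $m=1$, $h=5$ and $\nu=2$. The
neighbours of every vertex then induce a pentagon, which is impossible in an
infinite connected graph. This proves (\ref{orbit}).\\

\noindent{\bf Step 5. Long ladders. }
Fix $v\in A\setminus H$, and let $v^{-1}o=y_r$ and $vo=y_s$, where
$0\le r\le l-1$ and $0\le s\le l$. With $\gamma=u^{-r}v^{-1}$, we have
$y_0=\gamma o$ and $v=u^s\gamma u^j$ for some $j\in\Z$. It follows that
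$$
(u^{r-s}v)^2=u^{j+r-s}.
$$
This element is non-trivial because $G$ is torsion-free. It commutes with
$v$, so it fixes $vo$. Therefore $j+r-s$ is a non-zero multiple of $h$. We
define
$$
\begin{array}{llll}
q=l+1-r, & c=q, & \Delta=j & \mbox{ if \ } j+r-s\ge h,\\
q=r+2, & c=1-q, & \Delta=1-j & \mbox{ if \ } j+r-s\le-h.
\end{array}
$$
We have $j>0$ in the first case, and $j<0$ in the second. In both cases
$q\ge2$, and (\ref{orbit}) gives
$$
\Delta\ge q+h-l-1\ge q+2n-6+\varepsilon.
$$
Also $u^cv^{-1}o$ is $y_{l+1}$ or $y_{-1}$, so it lies outside $AY$.

The set $AW$ is partitioned into {\it blocks}, namely $H$ and the sets
$T_t=\{u^i\gamma u^t:\,0\le i\le l\}$, $t\in\Z$. Let $F\subset W$ be
finite. In a block that meets $AF$, the last element of $AF$ (ordered by the
exponent of the left factor $u$) does not belong to $F$, because
$uF\subset AF$ and $u^l\gamma u^t\notin W$. Thus $\partial F$ is at least the
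number of blocks meeting $AF$. In view of (\ref{split}), for any finite
$Z\subset W$, the value $\rho(Z)$ is at least the number of blocks meeting
$AZ$.

Now let $Z=P_L\cup v^{-1}K$ be a ladder of length $L>|j|$. Then $Z\subset W$,
and $AZ\supset Z\cup vP_L$. Hence $AZ$ meets $H$, the blocks $T_t$ with
$u^t\in K$, and the blocks $T_j,\ldots,T_{j+L-1}$. Exactly $\Delta-1$ of the
indices $j,\ldots,j+L-1$ lie outside $[0,L]$. Therefore
$$
\rho(Z)\ge|K|+\Delta=|Z|-L+\Delta,
$$
and the hypothesis of Lemma~\ref{ladder} holds for our $q$.\\

\noindent{\bf Step 6. The final count. }
For a segment $R=P_{\ell+1}x$, let $e_R$ be the number of
$b\in B\cap v^{-1}R$ with $u^cb\in AB$. For these $b$, the elements
$u^cbx^{-1}$ lie in the coset $u^cv^{-1}H$. Applying (\ref{split}) with
$F=Bx^{-1}$ and $y=u^cv^{-1}o$, we get $d\ge\rho(X_R)+e_R$. By
Lemma~\ref{ladder},
\begin{equation}
\label{segment}
d\ge|X_R|+2n-5-(\ell_R+1-q)_++e_R
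\end{equation}
if $|X_R|\ge2$. The same holds if $|X_R|\le1$, since then $e_R\le1$, while
$d\ge2n-3$.

The sum $\sum_Re_R$ counts all $b\in B$ with $u^cb\in AB$. For either value
of $c$, a segment $R$ contains exactly $(\ell_R+1-q)_+$ elements $b\in B$
with $u^cb\in R$. Hence $\sum_Re_R\ge\sum_R(\ell_R+1-q)_+$. Summing
(\ref{segment}) over the $d$ segments and using (\ref{double}), we obtain
$d^2\ge2|B|+(2n-5)d$. This contradicts the choice of $B$. \ Q.E.D.

\section{Products of arbitrary sets}
\label{sec:proof}

It remains to reduce Theorem~\ref{main} to Proposition~\ref{sidon}. We write
$\delta(U,V)=|UV|-|U|-|V|$, and note that $d=k+n$ satisfies
\begin{equation}
\label{identity}
d(d-2n+5)=(k+3)(k+2)-(n-2)(n-3).
\end{equation}

\noindent{\it Proof of Theorem~\ref{main}: } Suppose that there is a
counterexample $(A,B)$. By (\ref{kemp}), we may choose it with
$k=\delta(A,B)\ge-1$ minimal. Subject to this, let $n=|A|$ be minimal, and
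then let $|B|$ be maximal, as Lemma~\ref{finite} allows. We may assume that
$1\in A$. We have $n\ge3$ and $|B|\ge2$, and we put $d=\partial B=k+n$.

We first show that finite sets $U$ and $B'\supset B$ satisfy
\begin{equation}
\label{minimal}
|U|\ge3\mbox{ and }\delta(U,B')\le k\quad\Longrightarrow\quad
\delta(U,B')=k\mbox{ and }|U|\ge n.
\end{equation}
For non-cyclic $U$, this follows from the choice of $(A,B)$. Let $U$ lie in
a left coset of a cyclic group $C$. By Lemma~\ref{line}, a right coset of $C$
contains at most $k+2$ elements of $B$, so $B'$ meets $m>(k+3)/2$ such
cosets. Applying (\ref{kemp}) to each of them gives
$\delta(U,B')\ge(m-1)(|U|-1)-1\ge2m-3>k$. This proves (\ref{minimal}).

The function $U\mapsto\delta(U,B)$ is submodular and invariant under left
translations. For $g\ne1$, we have $\delta(A\cup gA,B)\ge k$ and
$A\cap gA\ne A$. Using (\ref{minimal}) again, we deduce that
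\begin{equation}
\label{left}
\delta(A\cap gA,B)\le k\quad\mbox{and}\quad|A\cap gA|\le2.
\end{equation}

\noindent{\bf Case 1. $A$ is not a Sidon set. }
Choose $g\ne1$ so that $A_1=A\cap Ag^{-1}$ is as large as possible, and let
$a,a'\in A_1$ be distinct. Put $s=n-|A_1|$ and $t=|gB\setminus B|$. By
(\ref{left}), we have $A\cap a(a')^{-1}A=\{a,ag\}$, and then $t\le k+2$.

Consider the Kemperman transforms
$$
(A_1,B_1)=(A\cap Ag^{-1},\,B\cup gB),\qquad
(A_2,B_2)=(A\cup Ag^{-1},\,B\cap gB).
$$
Both $A_1B_1$ and $A_2B_2$ are contained in $AB$. If $t<s$, then
$\delta(A_2,B_2)\le k-1$ and $|B_2|=|B|-t>\binom{k+2}{2}$, contradicting the
minimality of $k$. So $t\ge s$ and $\delta(A_1,B_1)\le k$, and
(\ref{minimal}) gives $|A_1|=2$.

We have $n\ge4$, since otherwise
$A=\{a,ag\}\cup\{a',a'g\}\subset a\langle g\rangle$. Thus
$\kappa_2\ge2n-4$ by Lemma~\ref{kappa}. According to Lemma~\ref{line}, a
right coset of a cyclic subgroup contains at most $L=d-2n+6$ elements of
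$B$, where $L\ge2$. Let $t'=|aB_1\cup a'B_1|-|B_1|$, so that $t+t'\le d$.

The set $B_1\supset B$ meets at most $t'$ right cosets of
$\langle a^{-1}a'\rangle$. If $t'\le(d-1)/2$, then
$$
2|B|\le(d-1)L=(k+3)(k+2)-(n-3)(n-4),
$$
which is a contradiction. Hence $t\le d/2$.

Now $B$ is the disjoint union of $t$ maximal progressions
$\{x,gx,g^2x,\ldots\}$, each with at most $L$ elements. Suppose that two of
them have $L$ elements, and write them as $P$ and $Pz$ with $z\ne1$. Then
$\partial(B\cap Bz)\ge\rho(Pz)\ge d$ by Lemma~\ref{line}, so
$\partial(B\cup Bz)\le d$, contrary to the choice of $B$. Therefore
$$
2|B|\le2t(L-1)+2\le d(d-2n+5)+2\le(k+3)(k+2)
$$
by (\ref{identity}), again a contradiction.\\

\noindent{\bf Case 2. $A$ is a Sidon set. }
Suppose that $B$ meets more than one right coset of $\langle A\rangle$.
Then it splits into non-empty parts $B'$ and $B''$ with
$AB'\cap AB''=\emptyset$. The numbers $k'=\delta(A,B')$ and
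$k''=\delta(A,B'')$ satisfy $k=k'+k''+n$, so both are smaller than $k$. This
gives the contradiction
$|B|\le\binom{k'+3}{2}+\binom{k''+3}{2}\le\binom{k+3}{2}$. After a right
translation of $B$, we may thus assume that $G=\langle A\rangle$.

Suppose that $n\ge4$, and that $\phi:G\to\R$ is a non-zero homomorphism. Let
$A_+$ and $B_+$ be the subsets of $A$ and $B$ on which $\phi$ is maximal. Then
$A_+\ne A$, and $A_+B_+$ is disjoint from $(A\setminus A_+)B$ and from
$A(B\setminus B_+)$. If $|A_+|\le2$, then some $ab\in A_+B_+$ has only one
representation in $AB$, because $aB_+\ne a'B_+$ for $a\ne a'$. This gives
$\delta(A\setminus\{a\},B)\le k$, contrary to (\ref{minimal}). Hence
$|A_+|\ge3$, and the same argument for $-\phi$ shows that
$|A\setminus A_+|\ge3$. But $|A_+B_+|\ge|A_+|$ gives
$\delta(A\setminus A_+,B)\le k$, which also contradicts (\ref{minimal}).

Therefore Proposition~\ref{sidon} applies. Together with (\ref{identity}),
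it yields $2|B|\le(k+3)(k+2)$, and so there is no counterexample. \ Q.E.D.\\

\noindent{\it Proof of Corollary~\ref{square}: } By Theorem~\ref{main}, we
have $A=aX$, where $1\in X$ and $\langle X\rangle=\langle r\rangle$ is
cyclic. The hypothesis implies $k\le|A|-4$, so $X'=a^{-1}Xa$ satisfies
$|X'X|=|A^2|\le3|A|-4$. If $X'\not\subset\langle X\rangle$, then applying
(\ref{kemp}) to the parts of $X'$ inside and outside $\langle X\rangle$ gives
$|X'X|\ge3|A|-2$. Hence $X'\subset\langle X\rangle$, and similarly
$X\subset\langle X'\rangle$. It follows that $a^{-1}ra=r^{\pm1}$.

Multiplying $a$ by a power of $r$, we may assume that
$X=\{r^i:\,i\in I\}$, where $\{0,\ell\}\subset I\subset\{0,\ldots,\ell\}$ and
$\gcd I=1$. Then $|A^2|=|I+J|$, where $J=I$ or $J=\ell-I$. For these sets,
the theorem of Lev and Smeliansky \cite{LeS95} states that
$|I+J|\ge\min\{\ell+|I|,\,3|I|-3\}$. We conclude that $\ell\le|A|+k$.
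\ Q.E.D.

\end{document}
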